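\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Determining initial data in wave equations with\\ space-dependent fractional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the initial state of a wave equation with space-dependent fractional damping or viscoelastic relaxation is determined by observing the solution for a finite time on an arbitrary open set or boundary patch. No convexity, nontrapping or geometric control condition is imposed, and the coefficients and fractional orders need only be Lipschitz. For the usual attenuation laws the observation time is independent of the damping. This extends Robbiano's unique continuation theorem to equations with memory and gives uniqueness for photoacoustic tomography in heterogeneous attenuating media. An example shows that the statement fails for general $C^\infty$ memory kernels.
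\end{abstract}

\noindent{\small{\bf Keywords:} unique continuation, fractional attenuation, memory, photoacoustic tomography}

\noindent{\small{\bf MSC 2020 classification:} 35R30, 35R11, 35B60, 45K05}

\section{Introduction}

Ultrasound in tissue and seismic waves in rock lose energy at a rate that depends on a power of the frequency. Both the strength of the loss and the exponent change from one material to the next. In the time domain this leads to wave equations with fractional derivatives, or more general convolution terms, whose kernels depend on position. Photoacoustic tomography asks for the initial state of such an equation, given a recording of limited duration on a limited set.

Without memory, uniqueness for this problem follows from unique continuation. For nonanalytic, time-independent coefficients it was proved by Robbiano \cite{Rob} for large observation times and by Tataru \cite{Tat} in the optimal time. Neither result restricts the geometry of the rays. We refer to \cite{SU} for the application to photoacoustics and to \cite{Hom} for damping of the form $b(x)u_t$. These arguments are local in time, and a memory term obstructs them. They continue the solution into a double cone, whereas the convolution draws on its unknown values below that cone.

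If the attenuation law is the same at every point, one can separate variables. This is the setting of Kaltenbacher and Rundell \cite{KR21,KR22}. For space-dependent kernels, the uniqueness theorems for initial data or sources known to us \cite{AP,CLY,HKSY} rest on hyperbolic Carleman estimates. They therefore need convexity assumptions on the sound speed and the observation set. The unique continuation theorems with memory in \cite{BDU} and \cite{EHLN} concern, respectively, solutions starting from rest and analytic coefficients. Convexity assumptions also underlie the recent work \cite{CHS} on the related coefficient problem. To our knowledge it has been open whether an arbitrary observation set determines the initial state in an arbitrary medium with heterogeneous fractional damping. Our aim is to show that it does.

The starting point is the method of \cite{KR22}. There the time trace is Laplace transformed, its poles are used to reach the spatial data, and its small time behaviour is converted into large $s$ asymptotics in which terms of different order separate. Two of its ingredients are missing in our setting. Solutions are not analytic in time, so we need another way of passing from a finite time interval to the Laplace transform. We obtain one from a subharmonic function of $s$. There is also no eigenfunction expansion, so the absence of poles does not by itself force the data to vanish. Here we use the separation of orders: the leading term $s^2$ of the symbol is single valued, and only the lower order fractional terms jump across a branch cut.

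Subsections~\ref{sec:models} and \ref{sec:inverse} describe the models and the observations. Section~\ref{sec:forward} collects estimates for the transformed equation. Section~\ref{sec:uniq} proves the main result, Theorem~\ref{thm:main}, and applies it. Section~\ref{sec:limits} contains the counterexample and states what remains open.

\subsection{Models}\label{sec:models}

Let $(M,g)$ be a smooth compact connected Riemannian manifold with smooth, possibly empty, boundary. The closure of a smooth bounded domain in $\mathbb R^n$ is an example. We study
\begin{equation}\label{eq:pde}
\begin{aligned}
&(\rho+k_2*)u_{tt}+(b+k_1*)u_t+(q+k_0*)u-\dv\bigl((\kappa+k_3*)\nabla u\bigr)=0
&&\text{in }M\times(0,T),\\
&u|_{\partial M}=0,\qquad u(0)=u_0\in H_0^1(M),\qquad u_t(0)=u_1\in L^2(M).
\end{aligned}
\end{equation}
Here $(k*u)(x,t)=\int_0^tk(x,t-t')u(x,t')\,dt'$. The coefficients $\rho,\kappa,b,q$ belong to $W^{1,\infty}(M)$, with $\rho,\kappa>0$, and $c=\sqrt{\kappa/\rho}$ is the sound speed. A \emph{solution} is a function $u\in C([0,T];H_0^1)\cap C^1([0,T];L^2)$ with these initial values for which the integrated equation
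\begin{equation}\label{eq:int}
\mathcal E[u]:=(\rho+k_2*)(u_t-u_1)
+1*\Bigl((b+k_1*)u_t+(q+k_0*)u-\dv\bigl((\kappa+k_3*)\nabla u\bigr)\Bigr)=0
\end{equation}
holds in $H^{-1}(M)$ for $0\le t\le T$. Our results apply to any such solution, so we need no sign conditions on the damping.

For $\theta>\pi/2$ and $s_0>0$ let
\[
\Sigma_{\theta,s_0}=\{s:\ |s|>s_0,\ |\arg s|<\theta\},
\]
regarded as a subset of the Riemann surface of the logarithm. In particular $\theta>\pi$ is allowed. We write $k\in\mathcal K_\theta$ if $e^{-\sigma t}k\in L^1(0,\infty;W^{1,\infty}(M))$ for some $\sigma$, and the Laplace transform $\hat k$ continues holomorphically from large real $s$ to some $\Sigma_{\theta,s_0}$, where it satisfies
\begin{equation}\label{eq:class}
\|\hat k(s)\|_{W^{1,\infty}(M)}\le C|s|^{-\gamma}\qquad\text{for some }\gamma\in(0,1).
\end{equation}
Inversion along a Hankel contour shows that every holomorphic function obeying \eqref{eq:class} is the transform of such a kernel.

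The following models belong to $\mathcal K_\theta$ for \emph{every} $\theta$, as do finite sums of them. All parameters may be Lipschitz functions of $x$.
\begin{itemize}
\item Caputo damping $d(x)\partial_t^{\alpha(x)}u$. Here $\hat k_1=ds^{\alpha-1}$ if $0<\alpha<1$, and $\hat k_2=ds^{\alpha-2}$ if $1<\alpha<2$. When $u_1=0$, the second form covers the whole range $0<\alpha(x)<2$.
\item The fractional Zener law, with
$\kappa+\hat k_3=(\kappa_0+\kappa ds^\alpha)/(1+ds^\alpha)$, $d>0$ and $0<\alpha\le1$.
\item Maxwell relaxation and tempered power laws, with $\hat k_j=d(s+\xi)^{-\alpha}$ and $\alpha>0$.
\end{itemize}
Differentiating a variable order in $x$ produces a factor $\log s$, which is absorbed by decreasing $\gamma$. General relaxation spectra
\[
k(x,t)=\int_0^\infty e^{-\xi t}d(x,\xi)\,d\nu(\xi),\qquad
\int_0^\infty(1+\xi)^{\gamma-1}\|d(\cdot,\xi)\|_{W^{1,\infty}}\,d\nu(\xi)<\infty,
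\]
with $\nu$ a positive measure, belong to $\mathcal K_\theta$ for every $\theta<\pi$.

\subsection{Inverse problems}\label{sec:inverse}

The medium is known, and we observe one of
\[
\text{(a)}\ \ u\ \text{ on }\omega\times(0,T),\qquad\qquad
\text{(b)}\ \ (\kappa+k_3*)\partial_\nu u\ \text{ on }\Gamma\times(0,T).
\]
Here $\omega$ is any nonempty open subset of the interior of $M$, and $\Gamma$ is any nonempty open subset of $\partial M$. Vanishing of (b) means that the weak form of \eqref{eq:int} also holds for test functions in $H^1(M)$ whose trace is compactly supported in $\Gamma$.

We seek to determine $(u_0,u_1)$. By linearity, we must show that a vanishing observation forces $u_0=u_1=0$. We shall do so in each of the cases
\begin{equation}\label{eq:cases}
\text{(i)}\ \ \theta>\pi,\qquad
\text{(ii)}\ \ \theta>\tfrac\pi2\ \text{ and }u_0=0,\qquad
\text{(iii)}\ \ \theta>\tfrac\pi2\ \text{ and }u_1=0.
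\end{equation}
Case (i) is the full unique continuation property. Case (ii) arises in inverse source problems, and case (iii) in photoacoustic tomography.

\section{The forward problem}\label{sec:forward}

We write $\|\cdot\|$ for the norm of $L^2(M)$ and set $\mathcal D=H^2(M)\cap H_0^1(M)$.

\subsection{Resolvent equations}

The Laplace transformed version of \eqref{eq:pde} is
\begin{equation}\label{eq:res}
-\dv(a\nabla U)+m\,(U-u_0/s)=n_0u_0+n_1u_1,\qquad U(s)\in H_0^1(M),
\end{equation}
where
\[
\begin{aligned}
a&=\kappa+\hat k_3,& m&=(\rho+\hat k_2)s^2+(b+\hat k_1)s+q+\hat k_0,\\
n_0&=-(q+\hat k_0)/s,\qquad& n_1&=\rho+\hat k_2.
\end{aligned}
\]
In the study of \eqref{eq:res} we use only that these functions are holomorphic in $\Sigma_{\theta,s_0}$ and satisfy
\begin{equation}\label{eq:hyp}
\|a-\kappa\|_{W^{1,\infty}}+\|s^{-2}m-\rho\|_{W^{1,\infty}}
+\|n_0\|_{L^\infty}+\|n_1-\rho\|_{L^\infty}\le C|s|^{-\gamma}.
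\end{equation}
Increase $s_0$ so that $|a|\ge\kappa/2$, and put
\[
Y=-\frac{\nabla a}{a},\qquad V=\frac ma,\qquad r=\frac{n_0u_0+n_1u_1}{a},\qquad W=s^2U-su_0 .
\]
By elliptic regularity $U(s)\in\mathcal D$, and \eqref{eq:res} takes either of the forms
\begin{align}
L(s)U:=-\Delta U+Y\cdot\nabla U+VU&=f(s):=Vu_0/s+r,\label{eq:L}\\
-\Delta U+Y\cdot\nabla U+s^{-2}VW&=r.\label{eq:W}
\end{align}
From \eqref{eq:hyp} we have $\|f(s)\|\le C|s|$ and
\begin{equation}\label{eq:asym}
\begin{aligned}
\|s^{-2}V-c^{-2}\|_{W^{1,\infty}}+\|Y+\nabla\log\kappa\|_{L^\infty}&\le C|s|^{-\gamma},\\
|r-c^{-2}u_1|&\le C|s|^{-\gamma}(|u_0|+|u_1|)\quad\text{a.e. in }M.
\end{aligned}
\end{equation}
In smaller sectors, Cauchy's estimates allow us to differentiate these relations in $s$. We denote this derivative by a prime.

\begin{lemma}\label{lem:ell}
Let $\arg s$ range over a compact subset of $(-\theta,\theta)\setminus(\frac\pi2+\pi\mathbb Z)$. For large $|s|$ the operator $L(s):\mathcal D\to L^2$ is invertible, and
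\[
\|L(s)^{-1}\|_{L^2\to L^2}\le C|s|^{-2},\qquad \|W(s)\|\le C.
\]
Moreover, $W(s)\to u_1$ weakly in $L^2$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
The argument of $s^2$ stays away from the negative real axis. Hence
\[
\Bigl|\int_M\kappa|\nabla v|^2+\rho s^2|v|^2\Bigr|\ge C^{-1}\bigl(\|\nabla v\|^2+|s|^2\|v\|^2\bigr).
\]
By \eqref{eq:hyp}, the same holds for large $|s|$ with $a,m$ in place of $\kappa,\rho s^2$. The Lax--Milgram lemma gives invertibility and the first bound. The function $Z=U-u_0/s=s^{-2}W$ solves
\[
-\dv(a\nabla Z)+mZ=s^{-1}\dv(a\nabla u_0)+n_0u_0+n_1u_1,
\]
so $\|\nabla Z\|+|s|\|Z\|\le C/|s|$. This bounds $W$ and shows that $\|\nabla U\|\to0$. Equation \eqref{eq:res} then gives $s^{-2}mW\to\rho u_1$ in $H^{-1}$, which identifies the weak limit.
\end{proof}

The next lemma is the link between finite times and large real $s$.

\begin{lemma}\label{lem:trunc}
Let $u$ solve \eqref{eq:pde} on $[0,T]$ and let $T'<T$. Set $\tilde u=\chi(t)u$, where $\chi$ is smooth, equals one on $[0,T']$ and vanishes near $[T,\infty)$. Then
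\[
\Bigl\|U(s)-\int_0^\infty e^{-st}\tilde u(t)\,dt\Bigr\|_{H^1}=O(e^{-T's})\qquad\text{as }s\to+\infty .
\]
\end{lemma}

\begin{proof}
The function $\mathcal E[\tilde u]$ is continuous and exponentially bounded in $H^{-1}$, and it vanishes on $[0,T']$. Thus $s\,\widehat{\mathcal E[\tilde u]}(s)=O(e^{-T's})$ in $H^{-1}$. This quantity is exactly the residual obtained by inserting the transform of $\tilde u$ into \eqref{eq:res}. The coercivity in the previous proof gives the claim.
\end{proof}

\subsection{A weighted estimate}

We need an elliptic Carleman estimate. The weight and the computation are the standard ones, cf.\ \cite{FI}. We give the proof because we must allow arbitrarily large complex potentials and also control the adjoint operator. For a weight $\varphi$ we write $|v|_\tau=\|e^{\tau\varphi}v\|$.

\begin{lemma}\label{lem:carl}
For every $K\ge1$ there are a smooth function $\varphi\ge1$ and a constant $C_0$, depending only on $(M,g)$, $\omega$ and $K$, with the following property. Let $L=-\Delta+Y\cdot\nabla+V$ with $Y\in L^\infty$ and $V\in W^{1,\infty}$. Let $\tau$ exceed a threshold depending only on $(M,g)$, $\omega$, $K$ and a bound for $\|Y\|_{L^\infty}$. If
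\begin{equation}\label{eq:Vcond}
|V|+|\nabla V|\le K\bigl(|\Im V|+\tau^2\bigr)\quad\text{a.e. in }M,
\end{equation}
then, with $P^*=e^{-\tau\varphi}(-\Delta+\overline V)e^{\tau\varphi}$, every $v\in\mathcal D$ satisfies
\begin{equation}\label{eq:carl}
\tau^{3/2}|v|_\tau+\tau^{1/2}|\nabla v|_\tau+\|P^*(e^{\tau\varphi}v)\|
\le C_0\bigl(|Lv|_\tau^2+\tau^3|1_\omega v|_\tau^2\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $Y=0$, since for large $\tau$ the term $|Y\cdot\nabla v|_\tau$ is absorbed at the cost of doubling $C_0$.

\noindent{\bf Step 1.} The weight.\\
Choose a smooth $\psi\ge0$ with $\partial_\nu\psi\le0$ on $\partial M$ and no critical points outside $\omega$. To obtain it, take a Morse function that equals the distance to $\partial M$ near $\partial M$. Then move its finitely many critical points into $\omega$ by a diffeomorphism that is the identity near $\partial M$.

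For $\lambda,\tau\ge1$ put $\varphi=e^{\lambda\psi}$, $\eta=\tau\lambda\varphi$ and $w=e^{\tau\varphi}v$. Then $P:=e^{\tau\varphi}Le^{-\tau\varphi}=A+B$ and $P^*=A-B$, where
\[
A=-\Delta-\eta^2|\nabla\psi|^2+\Re V,\qquad
B=2\eta\nabla\psi\cdot\nabla+\tau\Delta\varphi+i\Im V .
\]
Let $\mu\ge1$ be a further parameter. Below, $C$ is independent of $\lambda,\mu,\tau$. We write $\mathcal R$ for any term bounded by $C_{\lambda,\mu}(\tau^2\|w\|^2+\|\nabla w\|^2)$.

\noindent{\bf Step 2.} Integration by parts.\\
Since $w=0$ on $\partial M$,
\[
\begin{aligned}
2\Re(Aw,Bw)={}&4\tau\int_M\Bigl(\nabla^2\varphi(\nabla w,\nabla\bar w)+\tau^2\nabla^2\varphi(\nabla\varphi,\nabla\varphi)|w|^2\Bigr)
-\tau\int_M\Delta^2\varphi\,|w|^2\\
&-2\tau\int_{\partial M}\partial_\nu\varphi\,|\partial_\nu w|^2
-2\int_M\eta\nabla\psi\cdot\nabla\Re V\,|w|^2
+2\Im\int_M\bar w\,\nabla\Im V\cdot\nabla w,\\
\mu\Re(Aw,\eta w)={}&\mu\int_M\eta\Bigl(|\nabla w|^2-\eta^2|\nabla\psi|^2|w|^2+\Re V|w|^2\Bigr)+\mathcal R .
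\end{aligned}
\]
The boundary term is nonnegative. Since $\tau\nabla^2\varphi=\eta(\lambda\,d\psi\otimes d\psi+\nabla^2\psi)$, the first term on the right is at least
\[
\int_M4\lambda|\nabla\psi|^4\eta^3|w|^2-C\int_M\bigl(\eta|\nabla w|^2+\eta^3|w|^2\bigr).
\]
We have $\tau^2+\tau|\Delta\varphi|\le C\eta^2$. Thus \eqref{eq:Vcond} and the definition of $B$ give the pointwise bound
\[
(|V|+|\nabla V|)|w|\le C\bigl(|Bw|+\eta|\nabla w|+\eta^2|w|\bigr).
\]
The three terms containing $V$ are therefore bounded by
\[
C\int_M(|V|+|\nabla V|)|w|\bigl(\mu\eta|w|+|\nabla w|\bigr)
\le\tfrac12\|Bw\|^2+C\int_M\bigl(\eta|\nabla w|^2+\mu^2\eta^3|w|^2\bigr)+\mathcal R .
\]

\noindent{\bf Step 3.} Choice of the parameters.\\
Add the two identities and use $\mu|(Aw,\eta w)|\le\frac12\|Aw\|^2+\mathcal R$. This yields
\[
\|Pw\|^2\ge\tfrac12\|Aw\|^2+\tfrac12\|Bw\|^2
+\int_M\Bigl((\mu-C)\eta|\nabla w|^2+(4\lambda|\nabla\psi|^4-C\mu^2)\eta^3|w|^2\Bigr)-\mathcal R .
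\]
Take $\mu=C+1$, and then $\lambda$ so large that $4\lambda|\nabla\psi|^4\ge C\mu^2+1$ outside $\omega$. After adding a multiple of $\tau^3\|w\|^2_{L^2(\omega)}$ to both sides, we can absorb $\mathcal R$ for large $\tau$. As $\|P^*w\|\le\|Aw\|+\|Bw\|$, this gives \eqref{eq:carl}.
\end{proof}

\section{Uniqueness}\label{sec:uniq}

\subsection{From finite time to full time observations}

By Lemma~\ref{lem:trunc}, a vanishing observation (a) makes $U(s)|_\omega$ exponentially small for large real $s$. We show that a sufficiently fast exponential rate forces it to be zero.

Fix $\theta_1\in(\pi/2,\min\{\theta,\pi\})$, taking $\theta_1=3\pi/4$ if $\theta>\pi$. Let $\varphi$ and $C_0$ be given by Lemma~\ref{lem:carl} for
\[
K=2\bigl(\|c^{-2}\|_{L^\infty}+\|\nabla c^{-2}\|_{L^\infty}\bigr)+1 .
\]
By \eqref{eq:asym} there is $s_1$ such that, for all $\tau>s_1$,
\begin{equation}\label{eq:Stau}
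|V|+|\nabla V|\le K\tau^2,\quad |V'|\le K\tau,\quad |Y'|\le1
\qquad\text{on }S_\tau:=\{s_1<|s|<\tau,\ |\arg s|<\theta_1\}.
\end{equation}
The sector $S_\tau$ may contain many poles of $U$. We therefore work with a least squares residual instead of $U$ itself. In the Hilbert space $H=L^2(M)\times L^2(\omega)$ set
\[
\mathcal L(s)v=\bigl(e^{\tau\varphi}L(s)v,\ \tau^{3/2}e^{\tau\varphi}v|_\omega\bigr),\qquad
F(s)=\bigl(e^{\tau\varphi}f(s),0\bigr),
\]
and define
\[
\beta(s)=\inf_{v\in\mathcal D}\|F(s)-\mathcal L(s)v\|_H .
\]
The next lemma is an elementary form of the curvature formula for a holomorphic quotient bundle; see \cite{Ber} for the use of such formulas in infinite rank.

\begin{lemma}\label{lem:sub}
Let $C_1=KC_0$. For large $\tau$, the function $\log\beta(s)+2C_1^2|s|^2/\tau$ is subharmonic, or identically $-\infty$, in $S_\tau$.
\end{lemma}

\begin{proof}
As an infimum of continuous functions, $\beta$ is upper semicontinuous. It remains to check the local submean inequality at each point $z$ with $\beta(z)>0$.

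For $s$ near $z$, \eqref{eq:Stau} and \eqref{eq:carl} give
\[
\|(\mathcal L(s)-\mathcal L(z))v\|_H\le|s-z|\bigl(|\nabla v|_\tau+K\tau|v|_\tau\bigr)
\le C_1\tau^{-1/2}|s-z|\,\|\mathcal L(z)v\|_H .
\]
Define $E(s)$ on the range of $\mathcal L(z)$ by $E(s)\mathcal L(z)v=(\mathcal L(s)-\mathcal L(z))v$. Extend it by continuity to the closure, and by zero to the orthogonal complement. Then $E$ is holomorphic, and
\[
\mathcal L(s)=(I+E(s))\mathcal L(z),\qquad \|E(s)\|\le C_1\tau^{-1/2}|s-z| .
\]
Choose a linear functional $\Lambda_0$ of norm one that annihilates the range of $\mathcal L(z)$ and satisfies $\Lambda_0F(z)=\beta(z)$. The holomorphic family $\Lambda(s)=\Lambda_0(I+E(s))^{-1}$ annihilates the range of $\mathcal L(s)$. Hence
\[
|\Lambda(s)F(s)|\le\|\Lambda(s)\|\,\beta(s).
\]

Let $\langle\cdot\rangle$ denote the mean over a small circle $|s-z|=\delta$. Since $\langle\Lambda-\Lambda_0\rangle=0$ and $H^*$ is a Hilbert space,
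\[
\langle\|\Lambda\|^2\rangle=1+\langle\|\Lambda-\Lambda_0\|^2\rangle\le1+4C_1^2\delta^2/\tau .
\]
The scalar function $\Lambda F$ is holomorphic. With Jensen's inequality we obtain
\[
\log\beta(z)\le\langle\log|\Lambda F|\rangle
\le\langle\log\beta\rangle+\tfrac12\log\langle\|\Lambda\|^2\rangle
\le\langle\log\beta\rangle+2C_1^2\delta^2/\tau .
\]
The claim follows because $\langle|s|^2\rangle=|z|^2+\delta^2$.
\end{proof}

We now use the fact that the sector is wider than a half plane.

\begin{lemma}\label{lem:sector}
There is $\ell>4$, depending only on $\theta_1$, with the following property. Let $h\le0$ be subharmonic in $\{\frac14<|s|<4\ell,\ |\arg s|<\theta_1\}$, and let $h\le-A\le0$ on $[\ell,2\ell]$. Then $h\le-2A/\ell$ on $[1,2]$.
\end{lemma}

\begin{proof}
Fix $\theta_2\in(\pi/2,\theta_1)$ and put $\nu=\pi/(2\theta_2)<1$. Consider the harmonic measure of the slit $[1,2]$ in the domain $\{\frac14<|s|<4,\ |\arg s|<\theta_1\}\setminus[1,2]$. It has a minimum $c_0>0$ on the arc $|s|=\frac12$, $|\arg s|\le\theta_2$. The two constants theorem, applied to $h(\ell\,\cdot)$, gives $h\le-c_0A$ for $|s|=\ell/2$, $|\arg s|\le\theta_2$.

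In $\{\frac12<|s|<\frac\ell2,\ |\arg s|<\theta_2\}$ the function
\[
h_0(s)=\ell^{-\nu}\bigl(|2s|^\nu-|2s|^{-\nu}\bigr)\cos(\nu\arg s)
\]
is harmonic. It is at most one on the outer arc and vanishes on the rest of the boundary. Hence $h\le-c_0Ah_0$ there. Since $\nu<1$, we can choose $\ell$ so that $c_0\ell^{-\nu}(2^\nu-2^{-\nu})\ge2/\ell$.
\end{proof}

Set
\begin{equation}\label{eq:T0}
C_2=\max_M\varphi+2C_1^2+1,\qquad T_0=4\ell C_2 .
\end{equation}
This time depends only on $(M,g)$, $\omega$, $K$ and $\theta_1$.

\begin{lemma}\label{lem:full}
Suppose that $\|U(s)\|_{L^2(\omega)}=O(e^{-Ts})$ as $s\to+\infty$, for some $T>T_0$. Then $U(s)=0$ in $\omega$ for all large real $s$.
\end{lemma}

\begin{proof}
Let $D(R)=\max_{R\le s\le2R}\|U(s)\|_{L^2(\omega)}$. Take $R$ large, put $\tau=4\ell R$, and set
\[
h(s)=\log\beta(s)+2C_1^2|s|^2/\tau-C_2\tau .
\]
The choice $v=0$ in the definition of $\beta$ gives $\beta\le C\tau e^{\tau\max\varphi}$, so $h\le0$ in $S_\tau$. On $[\ell R,2\ell R]$ the choice $v=U(s)$ gives $\beta\le\tau^{3/2}e^{\tau\max\varphi}D(\ell R)$. Hence $h\le\log D(\ell R)\le0$ on this interval.

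For $s\in[R,2R]$ and any $v\in\mathcal D$ we have $U=v+L^{-1}(f-Lv)$. By Lemma~\ref{lem:ell},
\[
\|U(s)\|_{L^2(\omega)}\le\|v\|_{L^2(\omega)}+CR^{-2}\|f-Lv\|\le\|F-\mathcal Lv\|_H .
\]
Thus $\|U(s)\|_{L^2(\omega)}\le\beta(s)$ there. Lemmas~\ref{lem:sub} and \ref{lem:sector}, applied to $h(R\,\cdot)$, now yield
\[
\log D(R)\le T_0R+\frac2\ell\log D(\ell R).
\]
In terms of $y(R)=-R^{-1}\log D(R)$, this says that
\[
y(R)-T_0\ge2\bigl(y(\ell R)-T_0\bigr)\qquad\text{for all large }R.
\]
By assumption $y\ge(T+T_0)/2$ for all large arguments. Iterating, we get $y(R)-T_0\ge2^{j-1}(T-T_0)$ for every $j$. Therefore $D(R)=0$.
\end{proof}

\subsection{Poles and residues}

Next we remove the poles. The Phragm\'en--Lindel\"of step is the one familiar from completeness proofs for root functions, as in \cite{Agm}.

\begin{lemma}\label{lem:poles}
Suppose that $U(s)=0$ in $\omega$ for all large real $s$. Then $U$ extends to a holomorphic $\mathcal D$-valued solution of \eqref{eq:L} on $\Sigma_{\theta,s_0}$ that vanishes in $\omega$. For every $\theta'<\theta$, the function $W$ is bounded in $L^2$ on $\{|s|\ge2s_0,\ |\arg s|\le\theta'\}$.
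\end{lemma}

\begin{proof}
The operators $L(s):\mathcal D\to L^2$ are compact perturbations of $1-\Delta$ and are invertible for large real $s$. By the analytic Fredholm theorem, $U=L^{-1}f$ is meromorphic. Its restriction to $\omega$ vanishes identically.

At a pole $z$, the leading Laurent coefficient $v$ would satisfy $L(z)v=0$ and $v|_\omega=0$. Estimate \eqref{eq:carl} with large $\tau$ gives $v=0$. So there are no poles.

Taking $\tau=|s|$ in \eqref{eq:carl}, we get $\|W(s)\|\le e^{C|s|}$ for large $|s|$. By Lemma~\ref{lem:ell}, $W$ is bounded outside arbitrarily narrow sectors around the directions $\frac\pi2+\pi\mathbb Z$. The Phragm\'en--Lindel\"of theorem bounds it inside these sectors as well.
\end{proof}

\subsection{Large $s$ asymptotics across the branch cut}

Without memory, $U$ would now be an entire function tending to zero, and Liouville's theorem would finish the proof. With memory, $U$ is defined only for large $|s|$ and is multivalued. We show that in the norm $|\cdot|_\tau$ these defects are small relative to $U$ itself, so that they can be absorbed as $\tau\to\infty$. This use of the large parameter, and the reflection in cases (ii) and (iii), are Laplace domain counterparts of the Bukhgeim--Klibanov method \cite{BK}.

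\begin{lemma}\label{lem:liou}
Suppose that $U(s)=0$ in $\omega$ for all large real $s$, and that one of the cases \eqref{eq:cases} holds. Then $u_0=u_1=0$.
\end{lemma}

\begin{proof}
{\bf Step 1.} Notation and first bounds.\\
Let $(p,\sigma)$ equal $(2\pi,1)$, $(\pi,1)$ and $(\pi,-1)$ in cases (i), (ii) and (iii), respectively. For $s$ on the Riemann surface put $s^*=e^{-ip}s$. In each case
\begin{equation}\label{eq:sym}
(s^*)^2=s^2,\qquad \sigma u_0/s^*=u_0/s,\qquad \sigma u_1=u_1,
\end{equation}
where $s$ and $s^*$ are now read as complex numbers.

Fix $0<\varepsilon<\pi/16$ with $p/2+4\varepsilon<\theta$. For a large $s_2\ge2s_0$ define
\[
S=\{|s|\ge s_2,\ |\arg s|\le\tfrac p2\},\qquad
S^\pm=\{|s|\ge s_2,\ \tfrac p2+\varepsilon\le\pm\arg s\le\tfrac p2+3\varepsilon\}.
\]
If $s\in S^+$, then $s^*\in S$. On $S^\pm$ we have $|\Im s^2|\ge|s|^2\sin2\varepsilon$. By \eqref{eq:asym} we can thus fix $s_2$ and $K'$ so that
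\begin{equation}\label{eq:good}
|V|+|\nabla V|\le K'|\Im V|,\qquad |V'|\ge|s|/K',\qquad |V''|\le K'\qquad\text{on }S^\pm .
\end{equation}
From now on $\varphi$ is the weight of Lemma~\ref{lem:carl} for the constant $K'$. The parameter $\tau$ is large, and constants $C$ are independent of $\tau$ and $s$. Put
\[
N=|u_0|_\tau+|u_1|_\tau+\sup_{s\in S}|W(s)|_\tau .
\]
By Lemma~\ref{lem:poles}, $N$ is finite. We shall prove that $N\le C\tau^{-3\gamma/4}N$.

All functions to which we apply \eqref{eq:carl} vanish in $\omega$. Apply it first with zero potential to \eqref{eq:W}, moving $s^{-2}VW$ to the right. This gives
\begin{equation}\label{eq:grad}
|\nabla U(s)|_\tau\le CN\qquad(s\in S).
\end{equation}
Applying it to \eqref{eq:L}, we get
\begin{equation}\label{eq:circle}
|U(s)|_\tau\le C\tau^{-3/2}N\qquad(s_2\le|s|\le2s_2,\ |\arg s|\le\tfrac p2+2\varepsilon).
\end{equation}

\noindent{\bf Step 2.} The equation for the jump.\\
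For $s\in S^+$ let
\[
J(s)=U(s)-\sigma U(s^*)=s^{-2}\bigl(W(s)-\sigma W(s^*)\bigr),
\]
where the second equality follows from \eqref{eq:sym}. Subtract $\sigma$ times equation \eqref{eq:W} at $s^*$ from the same equation at $s$:
\[
L(s)J=r(s)-\sigma r(s^*)+\sigma\bigl(Y(s^*)-Y(s)\bigr)\cdot\nabla U(s^*)
+\sigma\,\frac{V(s^*)-V(s)}{s^2}\,W(s^*).
\]
By \eqref{eq:asym} and \eqref{eq:sym}, the leading terms cancel in all three differences. Together with \eqref{eq:grad} this gives $|L(s)J|_\tau\le C|s|^{-\gamma}N$. Put $w(s)=e^{\tau\varphi}J(s)$. In view of \eqref{eq:good}, Lemma~\ref{lem:carl} applies on all of $S^+$ and yields
\begin{equation}\label{eq:J1}
\tau^{3/2}\|w(s)\|+\|P^*(s)w(s)\|\le C|s|^{-\gamma}N .
\end{equation}

\noindent{\bf Step 3.} A gain from holomorphy.\\
We improve \eqref{eq:J1} by a $\bar\partial$ argument of the kind used by Putinar \cite{Put} for hyponormal operators. The function $w$ is holomorphic with values in $H^2$, and $P^*(\zeta)$ depends on $\zeta$ only through $\overline{V(\zeta)}$. Therefore
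\[
\partial_{\bar\zeta}\bigl(P^*(\zeta)w(\zeta)\bigr)=\overline{V'(\zeta)}\,w(\zeta).
\]
Let $\arg s=p/2+2\varepsilon$ and $|s|\ge2s_2$. The disc about $s$ of radius $\frac12|s|\sin\varepsilon$ lies in $S^+$. Let $\chi$ be a smooth radial function supported in this disc, with integral one, $|\chi|\le C|s|^{-2}$ and $|\partial_{\bar\zeta}\chi|\le C|s|^{-3}$. The mean value property and an integration by parts with respect to area give
\[
w(s)=\int\chi\,w\,dA=-\int\partial_{\bar\zeta}\Bigl(\chi\big/\overline{V'}\Bigr)\,P^*w\,dA .
\]
By \eqref{eq:good}, $|\partial_{\bar\zeta}(\chi/\overline{V'})|\le C|s|^{-4}$ uniformly in $x$. So \eqref{eq:J1} implies $|s|^2\|w(s)\|\le C|s|^{-\gamma}N$. For $s_2\le|s|\le2s_2$ this bound follows directly from \eqref{eq:J1}. Altogether,
\begin{equation}\label{eq:J2}
|J(s)|_\tau\le\frac{C|s|^{-\gamma}}{|s|^2+\tau^{3/2}}\,N\qquad(\arg s=\tfrac p2+2\varepsilon,\ |s|\ge s_2).
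\end{equation}

\noindent{\bf Step 4.} Cauchy's formula.\\
The set $G=\{|\zeta|>s_2,\ -\frac p2+2\varepsilon<\arg\zeta<\frac p2+2\varepsilon\}$ projects injectively into $\mathbb C$. Put $\widetilde U=U$ on $G$. If $p=\pi$, also put $\widetilde U(\zeta)=\sigma U(-\zeta)$ on $-G$.

Then $\widetilde U$ is holomorphic in $|\zeta|>s_2$, except on one ray in case (i) and on two opposite rays in the other cases. Up to sign, its jumps across these rays are the values of $J$ estimated in \eqref{eq:J2}. By Lemma~\ref{lem:poles} and \eqref{eq:sym}, $\zeta\widetilde U(\zeta)-u_0=O(1/|\zeta|)$ in $L^2$. Cauchy's formula for this function reads
\[
sU(s)-u_0=\frac1{2\pi i}\int_{\text{rays}}\frac{\zeta\,[\widetilde U](\zeta)}{\zeta-s}\,d\zeta
-\frac1{2\pi i}\oint_{|\zeta|=s_2}\frac{\zeta\,\widetilde U(\zeta)}{\zeta-s}\,d\zeta,\qquad s\in G,
\]
where $[\widetilde U]$ is the jump. The constant $u_0$ contributes nothing to the second integral, because $s$ lies outside the circle.

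Let $0\le\arg s\le p/2$ and $|s|\ge2s_2$. Then $|s|\le C|\zeta-s|$ on all the contours. Multiplying by $s$ and using \eqref{eq:circle} and \eqref{eq:J2}, we obtain
\[
|W(s)|_\tau\le CN\Bigl(\int_{s_2}^\infty\frac{t^{1-\gamma}}{t^2+\tau^{3/2}}\,dt+\tau^{-3/2}\Bigr)
\le C\tau^{-3\gamma/4}N .
\]
The mirror argument, with $S^-$ and $s^*=e^{ip}s$, gives the same bound for $-p/2\le\arg s\le0$.

\noindent{\bf Step 5.} Absorption.\\
The weak limit in Lemma~\ref{lem:ell} now gives $|u_1|_\tau\le C\tau^{-3\gamma/4}N$. The same bound holds for $u_0=sU-W/s$, as we see by taking $s=2s_2$ and using \eqref{eq:circle}. It then holds for $W=s^2U-su_0$ on the remaining part $|s|\le2s_2$ of $S$. Hence $N\le C\tau^{-3\gamma/4}N$, and $N=0$ for large $\tau$.
\end{proof}

Lemmas~\ref{lem:full} and \ref{lem:liou} prove the following statement in the Laplace domain.

\begin{theorem}\label{thm:laplace}
Let $a,m,n_0,n_1$ be holomorphic in $\Sigma_{\theta,s_0}$ and satisfy \eqref{eq:hyp}. Let $u_0\in H_0^1$ and $u_1\in L^2$, and assume one of the cases \eqref{eq:cases}. If the solution of \eqref{eq:res} satisfies $\|U(s)\|_{L^2(\omega)}=O(e^{-Ts})$ as $s\to+\infty$, for some $T>T_0$, then $u_0=u_1=0$.
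\end{theorem}

Returning to the time domain, we obtain our main result.

\begin{theorem}\label{thm:main}
There is a time $T_0<\infty$, depending only on $(M,g)$, the observation set, a bound for $\|c^{-2}\|_{W^{1,\infty}}$ and $\theta$, with the following property. Let $k_0,\dots,k_3\in\mathcal K_\theta$ and $T>T_0$. Let $u$ be a solution of \eqref{eq:pde} on $[0,T]$ whose observation {\rm(a)} or {\rm(b)} vanishes. Then $u_0=u_1=0$ and $u\equiv0$, provided that
\begin{itemize}
\item $\theta>\pi$, or
\item $\theta>\pi/2$ and one of $u_0$, $u_1$ is known to vanish.
\end{itemize}
For $\theta>\pi$, the time $T_0$ does not depend on $\theta$.
\end{theorem}

\begin{proof}
In case (a), take $T'\in(T_0,T)$. Lemma~\ref{lem:trunc} gives $\|U(s)\|_{L^2(\omega)}=O(e^{-T's})$, so $u_0=u_1=0$ by Theorem~\ref{thm:laplace}. Then $U=0$, and the Laplace transform of $\tilde u$ is $O(e^{-T's})$ on the positive axis. By the Phragm\'en--Lindel\"of theorem in the two quadrants, it is $O(e^{-T'\Re s})$ in the right half plane. The Paley--Wiener theorem gives $u=0$ on $[0,T']$, and we let $T'\to T$.

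In case (b), push the boundary slightly outwards over a compact part of $\Gamma$. This gives a smooth compact Riemannian manifold $M'\supset M$. Extend the coefficients and kernels by composing them with a Lipschitz retraction $M'\to M$. The extension of $u$ by zero solves \eqref{eq:pde} in $M'$ and vanishes in $M'\setminus M$. Thus case (a) applies.
\end{proof}

\subsection{Photoacoustic tomography and recovery of sources}

Theorem~\ref{thm:main} covers photoacoustic measurements on any part of the wall of a sound-soft cavity. The free space problem reduces to it as well.

\begin{corollary}
Let $\Omega\subset\mathbb R^n$ be a bounded smooth domain. Consider \eqref{eq:pde} in $\mathbb R^n$, with kernels in $\mathcal K_\theta$, $\theta>\pi/2$, and suppose that it reduces to $u_{tt}=\Delta u$ outside $\Omega$. Let $u_1=0$, and let $u_0\in H^1(\mathbb R^n)$ vanish outside $\Omega$. Then $u|_{\partial\Omega\times(0,T)}$ determines $u_0$ once $T$ exceeds a time depending only on $\Omega$, $c$ and $\theta$.
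\end{corollary}

\begin{proof}
If the trace vanishes, uniqueness for the exterior Dirichlet problem gives $u=0$ outside $\Omega$ for $t<T$. Apply Theorem~\ref{thm:main} with $M$ a closed ball containing $\overline\Omega$ in its interior, and $\omega$ the interior of $M\setminus\overline\Omega$.
\end{proof}

Sources can be treated even when their time profile varies with position.

\begin{corollary}
Let the kernels belong to $\mathcal K_\theta$, $\theta>\pi/2$. Let $u$ solve \eqref{eq:pde} with zero initial data and right hand side $Q(x,t)h(x)$, where $h\in L^2(M)$. Assume that $Q=Q_0+1*k$, with $k\in\mathcal K_\theta$ and $Q_0\in W^{1,\infty}(M)$ nowhere zero. If $u=0$ on $\omega\times(0,T)$ for some $T>T_0$, then $h=0$.
\end{corollary}

\begin{proof}
Let $U$ solve \eqref{eq:res} with $u_0=0$, $u_1=Q_0h/\rho$ and $n_1=\rho(1+\hat k/Q_0)$. Then $n_1u_1=s\hat Qh$. As in Lemma~\ref{lem:trunc}, $U/s$ differs from the transform of $\tilde u$ by $O(e^{-T's})$, for any $T'<T$. Case (ii) of Theorem~\ref{thm:laplace} applies.
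\end{proof}

The Caputo--Wismer model is not of the form \eqref{eq:pde}. A change of the Laplace variable brings it within reach of Theorem~\ref{thm:laplace}, and then any positive time suffices.

\begin{corollary}
Let $0<\alpha<1$ be constant and let $d\in W^{1,\infty}(M)$ be positive. Let $u$ be a solution, in the class of subsection~\ref{sec:models}, of
\[
\rho u_{tt}-\dv\bigl(\kappa\nabla u+d\,\nabla\partial_t^\alpha u\bigr)=0,\qquad u_0\in\mathcal D,\quad u_1=0 .
\]
If $u=0$ on $\omega\times(0,T)$ for some $T>0$, then $u_0=0$.
\end{corollary}

\begin{proof}
Put $\zeta=s^{1-\alpha/2}$ and let $U\in H_0^1$ solve
\[
-\dv\bigl((d+\kappa s^{-\alpha})\nabla U\bigr)+\rho\zeta^2U=\dv(\kappa\nabla u_0).
\]
In the variable $\zeta$ this is \eqref{eq:res}, with $d$ in the role of $\kappa$, with $n_1=\rho$ and $n_0=0$, and with data $(0,\rho^{-1}\dv(\kappa\nabla u_0))$. As in Lemma~\ref{lem:trunc}, the transform of $\tilde u$ equals $u_0/s+s^{-1-\alpha}U+O(e^{-T's})$. Since $u_0=0$ in $\omega$, the norm $\|U\|_{L^2(\omega)}$ decays faster than any exponential in $\zeta$. Theorem~\ref{thm:laplace} gives $\dv(\kappa\nabla u_0)=0$. Thus $u_0$ is constant, and hence zero.
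\end{proof}

\begin{remark}\rm
Theorem~\ref{thm:main} also gives approximate controllability for viscoelastic waves. Let $k_1=k_2=0$, $\theta>\pi$ and $T>T_0$, and assume that solutions exist for all initial data and all smooth sources. Let $y$ be the solution from rest with source $h\in C_c^\infty(\omega\times(0,T))$. Since convolution is commutative, every solution $u$ of \eqref{eq:pde} satisfies
\[
\int_0^T\!\!\int_Mh(T-t)\,u(t)\,dt=\int_M(\rho u_1+bu_0)\,y(T)+\rho u_0\,y_t(T).
\]
If the right side vanishes for all $h$, then $u=0$ on $\omega\times(0,T)$, and so $u_0=u_1=0$. By the Hahn--Banach theorem, the states $(y(T),y_t(T))$ are dense in $L^2\times H^{-1}$.
\end{remark}

\section{Nonuniqueness for smooth kernels}\label{sec:limits}

The assumption on the time dependence of the kernels cannot be replaced by smoothness. This is so even in one dimension, where every ray meets the observation set.

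\begin{theorem}
There is an exponentially bounded kernel $k\in C^\infty([-1,1]\times[0,\infty))$ for which
\[
u_{tt}-u_{xx}+k*u=0,\qquad u(\pm1,t)=0,
\]
has a smooth solution with $u_0\ne0$ that vanishes on $[-1,0]\times[0,\infty)$.
\end{theorem}

\begin{proof}
Choose $G\in C^\infty(\mathbb R)$ supported in $[0,\frac32]$, positive in $(0,\frac32)$, and with $G'<0$ in $(\frac12,\frac32)$. Let $\chi(t)$ be smooth, equal to one for $t\le\frac18$ and to zero for $t\ge\frac14$. Put
\[
u(x,t)=\chi(t)\bigl(G(x-t)-G(2-x-t)\bigr),\qquad F=u_{tt}-u_{xx}.
\]
Then $u=0$ for $x\le0$. Also $F=0$ whenever $t\le\frac18$ or $x\le\frac18$. Both functions vanish at $x=1$, so $u^\sharp=u/(1-x)$ and $F^\sharp=F/(1-x)$ are smooth. The choice of $G$ gives $u^\sharp(x,0)>0$ for $0<x\le1$.

For these $x$, the Volterra equation of the second kind
\[
u^\sharp(x,0)\,k+u^\sharp_t*k=-F^\sharp_t
\]
has a unique smooth solution $k$. It vanishes for $x\le\frac18$, and we extend it by zero to $x\le0$. By Gronwall's inequality it is exponentially bounded. Integrating in $t$ gives $k*u^\sharp=-F^\sharp$, that is, $k*u=-F$.
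\end{proof}

\begin{remark}\rm
Like Robbiano's time for the wave equation, the time \eqref{eq:T0} is not claimed to be optimal. Our argument does not decide whether Tataru's travel time bound suffices in the presence of memory. Nor does it decide whether both initial values are determined when $\pi/2<\theta\le\pi$.
\end{remark}

\end{document}
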